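\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bal}{{\operatorname{bal}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Harmonic analysis for the Mallows measure]
{Harmonic analysis for the Mallows measure and a deformation of Thoma's theorem}
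\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The two-sided Mallows measures of Gnedin and Olshanski give rise to
unitary representations $T_z$, $0<|z|<1$, of $G\times G$, where $G$ is the
infinite symmetric group. We prove that they are irreducible and pairwise
inequivalent, and that each copy of $G$ generates the injective factor of type
$\mathrm{III}_1$. This is derived from a deformation of Thoma's theorem: for
every $z$, the irreducible representations having a ``$z$-central'' vector are
parametrized by the Thoma simplex, and $T_z$ sits at its origin. For $z\ne0$,
all of them but two characters lead to type $\mathrm{III}_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sym_n$ be the symmetric group and $z$ a complex number with $|z|<1$. The
element
\begin{equation}\label{Pn}
P_n=\sum_{\si\in\Sym_n}z^{\inv(\si)}\si
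\end{equation}
of the group algebra, where $\inv$ counts inversions, is a square root of the
Mallows distribution: the squared moduli of its coefficients are
$q^{\inv(\si)}$, with $q=|z|^2$. Gnedin and Olshanski \cite{GO1}, \cite{GO2}
extended the Mallows distribution to infinite permutations. Their two-sided
measure $\Q$ lives on bijections of $\Z$ and is quasi-invariant under left and
right multiplication by the group $G$ of finitary permutations. Hence
$G\times G$ acts unitarily in $L^2(\Q)$. Allowing $z$ to have a phase, one gets
a family of representations $T_z$, $0<|z|<1$.

The introduction of \cite{GO2} asks whether these measures can do for harmonic
analysis what the Ewens measures do. The latter produce the generalized regular
representations of Kerov, Olshanski and Vershik \cite{KOV}, which are
reducible. The theory behind their decomposition rests on Thoma's theorem
\cite{Thoma}: the irreducible representations of $G\times G$ with a vector
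fixed by the diagonal subgroup correspond to the extreme characters $\chi_\om$
of $G$, indexed by the points $\om$ of an infinite-dimensional simplex $\Omega$.
The infinite Mallows measures have since been used extensively in connection
with exclusion processes and Hecke algebras (see \cite{Buf}, \cite{BC} and the
references there), but we know of no published analysis of the representations
$T_z$.

In this paper we answer the question for the two-sided measure. In one respect
the answer is negative: $T_z$ is irreducible, so there is nothing to decompose
(Theorem \ref{mallows}). On the other hand, $T_z$ is one point in a deformation
of the whole theory of spherical representations. We replace the condition
$\xi g=g\xi$ for a spherical vector by
$$
\xi g=\Big(\lim_{J\to\Z}P_JgP_J^{-1}\Big)\xi,\qquad g\in G,
$$
where $P_J$ is the element \eqref{Pn} on an interval $J$. We show that, for
every $z$, the irreducible representations with such a vector are again
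parametrized by $\Omega$, their states being
$$
\psi_{z,\om}(g)=\lim_{J\to\Z}\frac{\chi_\om(P_J^*gP_J)}{\chi_\om(P_J^*P_J)},
$$
and that every representation generated by such a vector has a unique spectral
measure on $\Omega$ (Theorem \ref{thoma}). The representation $T_z$ corresponds
to the regular character. Although the parameter space survives the
deformation, the representations change their nature. As soon as $z\neq0$,
Thoma's factors of type $\mathrm{II}_1$ all turn into factors of type
$\mathrm{III}_1$ (Theorem \ref{type}), and different pairs $(z,\om)$ give
inequivalent representations, apart from the two one-dimensional ones (Theorem
\ref{ineq}). The type is read off from the law of the displacements found in
\cite{GO2}, whose Fourier transform describes the modular operator on a single
particle.

The element \eqref{Pn} is familiar from the $q$-Fock space, and its
invertibility goes back to Bo\.zejko and Speicher \cite{BS} and Zagier
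\cite{Zag}. Our basic estimate, Lemma \ref{shuffle}, uses an
inclusion--exclusion formula for $P_n^{-1}$ of the kind studied by Meljanac and
Svrtan \cite{MS}. For real $z$, a version of this estimate in the form of an
operator inequality was recently proved by Kumar, Lu and Wang
\cite[Section 5.1]{KLW}. We include a proof because we need the $\ell^1$-norm
and complex $z$.

From a wider point of view, $\psi_{z,\om}$ is a Gibbs state of a quantum chain
and $\om$ is its chemical potential. This analogy, with the work of Araki
\cite{Ar69} and of Araki, Haag, Kastler and Takesaki \cite{AHKT}, guides the
proofs. Sato \cite{Sato} and Ueda \cite{Ueda} have extended the ergodic method
of Vershik and Kerov \cite{VK} to KMS states of flows that preserve each term
of an inductive limit. Our deformation does not preserve the finite group
algebras, so we argue differently, by removing sites from the chain. KMS states
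of the infinite symmetric group invariant under Young subgroups were studied by
Nessonov \cite{Nes}.

\section{Preliminaries on the Mallows elements}

The number $z$ is fixed, and $r:=|z|<1$. For $D\subset\Z$, let $G_D\subset G$
consist of the permutations that move only points of $D$. We write $s_i$ for the
transposition $(i,i+1)$ and $\tau$ for the automorphism of $G$ induced by the
shift $i\mapsto i+1$. Intervals $I,J\subset\Z$ are always finite, and $J\to\Z$
refers to the set of all intervals directed by inclusion. We work in the Banach
$*$-algebra $\ell^1(G)$. The linear extension of $g\mapsto g^{-1}$ is denoted
$x\mapsto x^t$, and $x^{-*}$ means $(x^*)^{-1}$. We put
$[n]_z!=(z;z)_n/(1-z)^n$, where $(a;z)_n=\prod_{k=0}^{n-1}(1-az^k)$.

For a finite set $D\subset\Z$, define $P_D\in\C[G_D]$ by transporting
\eqref{Pn} along the increasing bijection; $P_\varnothing=1$. Then
$P_D^t=P_D$, and $P_D^*$ is obtained by replacing $z$ with $\bar z$. The sign
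$\otimes$ will mean placing elements on consecutive blocks.

A subset $U\subset\{1,\dots,n-1\}$ splits $\{1,\dots,n\}$ into blocks, $i$ and
$i+1$ lying in the same block if $i\in U$. Let $P_{(U)}$ be the product of the
elements $P_D$ over the blocks $D$. The usual coset decomposition gives
\begin{equation}\label{coset}
P_n=Y_UP_{(U)},\qquad
Y_U=\sum_{\si\text{ increasing on each block}}z^{\inv(\si)}\si .
\end{equation}
For two blocks of sizes $m,n$ we write this as
$P_{m+n}=S_{m,n}(P_m\otimes P_n)$.

\begin{lemma}\label{shuffle}
The elements $P_n$ are invertible, and $\|S_{m,n}^{\pm1}\|_1\le C$ for all
$m,n$, where $C$ depends only on $r$.
\end{lemma}

\begin{proof}
Let $w_0$ be the order-reversing permutation. By inclusion--exclusion,
$$
\sum_U(-1)^{\#U}Y_U=z^{\binom n2}w_0.
$$
Suppose $n\ge2$ and $P_k$ is invertible for $k<n$. Then
$Y_U=P_nP_{(U)}^{-1}$ whenever there are at least two blocks, so the invertible
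element $z^{\binom n2}w_0-(-1)^{n-1}$ is a right multiple of $P_n$. Thus $P_n$
is invertible, and
$$
K_n:=\sum_U(-1)^{n-1-\#U}P_{(U)}^{-1}=(-1)^{n-1}z^{\binom n2}P_n^{-1}w_0 .
$$
M\"obius inversion yields
\begin{equation}\label{polymer}
P_n^{-1}=\sum_{n_1+\dots+n_k=n}K_{n_1}\otimes\dots\otimes K_{n_k},
\end{equation}
summed over the compositions of $n$. Put $a_n=\|P_n^{-1}\|_1$, so that $a_1=1$
and $\|K_n\|_1=r^{\binom n2}a_n$. Grouping the terms of \eqref{polymer} by
$n_1$ we get $(1-r)a_n\le\sum_{j=1}^{n-1}a_ja_{n-j}$ for $n\ge2$. Comparison
with the Catalan numbers gives $a_n\le(4/(1-r))^n$.

Next, group the compositions of $m+n$ according to the part, if any, that
contains both $m$ and $m+1$:
$$
P_{m+n}^{-1}=P_m^{-1}\otimes P_n^{-1}
+\sum_{a=1}^m\sum_{b=1}^nP_{m-a}^{-1}\otimes K_{a+b}\otimes P_{n-b}^{-1}.
$$
Multiply on the left by $P_m\otimes P_n$. By \eqref{coset}, the norm of
$P_m(P_{m-a}\otimes1)^{-1}$ is $[m]_r!/[m-a]_r!\le(1-r)^{-a}$, and similarly
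for the other side. Therefore
$$
\|S_{m,n}^{-1}\|_1\le1+\sum_{k\ge2}(k-1)
\Big(\frac4{(1-r)^2}\Big)^kr^{\binom k2}<\infty .
$$
Finally, $\|S_{m,n}\|_1=[m+n]_r!/([m]_r![n]_r!)\le1/(r;r)_\infty$.
\end{proof}

Place $S_{m,n}$ on the blocks $[1-m,0]$ and $[1,n]$. It then becomes a partial
sum of the series $S_{\infty,\infty}=\sum z^{\inv(\si)}\si$, taken over the
$\si\in G$ that increase on $\Z_{\le0}$ and on $\Z_{>0}$. These $\si$
correspond to Young diagrams, and the series converges absolutely. Hence
$S_{m,n}$ extends to a continuous function of
$(m,n)\in\{0,1,\dots,\infty\}^2$ with values in $\ell^1(G)$. By Lemma
\ref{shuffle} the same holds for $S_{m,n}^{-1}$. In particular, all these
elements form a compact set.

Call a bounded family $(x_I)$ in $\ell^1(G)$, indexed by intervals, a
\emph{boundary family} if for every $\varepsilon>0$ there is $k$ such that each
$x_I$ is within $\varepsilon$ of a linear combination of permutations that move
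only points at distance at most $k$ from the ends of $I$. Boundary families form
a $*$-algebra. They are \emph{asymptotically central}:
$\|x_Iy-yx_I\|_1\to0$ as $I\to\Z$, for every $y\in\ell^1(G)$.

For $I\subset J$, let $J_-$ and $J_+$ be the parts of $J$ to the left and to
the right of $I$. Cutting $J$ at the two ends of $I$, we obtain
$$
P_J=R_{I,J}\,P_IP_{J_-}P_{J_+},
$$
where $R_{I,J}$ is a product of two translates of elements $S_{m,n}$. The
continuity and compactness just noted give the following.

\begin{proposition}\label{R}
The limit $R_I=\lim_{J\to\Z}R_{I,J}$ exists in $\ell^1(G)$ and is invertible.
Both $(R_I)$ and $(R_I^{-1})$ are boundary families.
\end{proposition}

We set $Q_I=R_IP_I$. Explicitly, $Q_I=\sum z^{\inv(\si)}\si$ over the
$\si\in G$ that increase on each of the two components of $\Z\setminus I$. For
$g\in G_I$ the following limits exist in $\ell^1(G)$:
\begin{equation}\label{theta}
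\begin{aligned}
\theta(g)&:=\lim_{J\to\Z}P_JgP_J^{-1}=Q_IgQ_I^{-1},\\
\theta'(g)&:=\lim_{J\to\Z}P_J^{-1}gP_J=\theta(g^{-1})^t .
\end{aligned}
\end{equation}
We extend $\theta$ and $\theta'$ linearly to $\C[G]$. They commute with $\tau$.

\section{$z$-Central vectors and the commutation theorem}

A unitary representation of $G\times G$ in a space $H$ will be written as a
bimodule, $(g,h)$ acting by $v\mapsto gvh^{-1}$. The algebra $\ell^1(G)$ acts on
both sides; an element of $\ell^1(G)$ regarded as an operator acts on the left.
Let $M$ and $N$ be the von Neumann algebras generated by the left and the right
action, respectively.

\begin{definition}
A vector $\xi\in H$ is \emph{$z$-central} if $\xi g=\theta(g)\xi$ for all
$g\in G$. Equivalently, for every interval $I$ the vector
$\eta_I:=Q_I^{-1}\xi$ commutes with $G_I$. A \emph{$z$-spherical
representation} is a pair $(H,\xi)$, where $\xi$ is a cyclic $z$-central unit
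vector.
\end{definition}

For $z=0$ these are the spherical representations of the pair
$(G\times G,\operatorname{diag}G)$. To $(H,\xi)$ we attach its \emph{state}
$\psi$ on $M$ and its \emph{spherical function} $\Phi$:
$$
\psi(x)=\ip{x\xi}{\xi},\qquad
\Phi(g,h)=\ip{g\xi h^{-1}}{\xi}=\psi\big(g\,\theta(h^{-1})\big).
$$
Thus the restriction of $\psi$ to $G$ determines the pair up to isomorphism.

\begin{lemma}\label{transfer}
Let $\xi$ be $z$-central. Then $g\xi=\xi\theta'(g)$ for $g\in G$, and
$R_I^{-1}\xi=\xi(R_I^t)^{-1}$ for every interval $I$.
\end{lemma}

\begin{proof}
Suppose that $x_J,y_J\in\C[G_J]$ satisfy $x_JP_J=P_Jy_J$ and converge in
$\ell^1(G)$ to $x$ and $y$. The vector $\xi_J:=R_J^{-1}\xi=P_J\eta_J$ satisfies
$x_J\xi_J=\xi_Jy_J$, so $R_Jx_JR_J^{-1}\xi=\xi y_J$. By Proposition \ref{R}, in
the limit $x\xi=\xi y$. Apply this with $x_J=g$, and with $x_J=R_{I,J}^{-1}$,
$y_J=(R_{I,J}^t)^{-1}$.
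\end{proof}

\begin{theorem}\label{comm}
In a $z$-spherical representation, $\xi$ is cyclic and separating for $M$, and
$M'=N$. In particular, the commutant of the representation is the center of $M$.
\end{theorem}

\begin{proof}
The relations $\xi g=\theta(g)\xi$ and $g\xi=\xi\theta'(g)$ show that $\xi$ is
cyclic for each of $M$ and $N$. Since $N\subset M'$, it separates $M$.

Let $X\in M'$. The space $H_J=\C[G_J]\xi_J=\C[G_J]\eta_J$ is a $G_J$-bimodule
generated by a central vector, so it is isomorphic to a two-sided ideal of
$\C[G_J]$. The compression of $X$ to $H_J$ commutes with the left action. Hence
it is the right multiplication by some $y_J\in\C[G_J]$ of $C^*$-norm at most
$\|X\|$. Thus, for $a,b\in\C[G]$ and large $J$,
$$
\ip{Xa\xi_J}{b\xi_J}=\ip{a\xi_Jy_J}{b\xi_J}.
$$
Pass to the limit along an ultrafilter on the set of intervals converging to
$\Z$. The operators $R_J^{-*}R_J^{-1}$ tend weakly to an invertible positive
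element $Z$ of the center of $M$, and the left-hand side tends to
$\ip{XZa\xi}{b\xi}$. By Lemma \ref{transfer}, the right-hand side equals
$\ip{X_Ja\xi}{b\xi}$ for a bounded family $X_J\in N$ independent of $a,b$.
Therefore $XZ\in N$. The case $X=1$ gives $Z\in N$, and so $X\in N$.
\end{proof}

We shall often use the following remark. If $H$ is irreducible and $(x_i)$ is a
bounded asymptotically central net in $\ell^1(G)$, then every weak limit point
of $(x_i)$ is a scalar, whence
\begin{equation}\label{cluster}
x_i-\psi(x_i)\to0\quad\text{weakly.}
\end{equation}

\section{The deformation of Thoma's theorem}

The Thoma simplex $\Omega$ consists of the pairs $\om=(\alpha,\beta)$ of
nonincreasing nonnegative sequences with $\sum(\alpha_i+\beta_i)\le1$. Put
$$
\chi_\om(g)=\prod_{k\ge2}\Big(\sum_i\alpha_i^k
+(-1)^{k-1}\sum_i\beta_i^k\Big)^{m_k(g)},
$$
where $m_k(g)$ is the number of $k$-cycles of $g$. We use Thoma's theorem in the
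following form (see \cite{Thoma}, \cite{BO}). The map $\om\mapsto\chi_\om$ is a
homeomorphism of $\Omega$ onto the set of normalized positive definite class
functions on $G$ that are multiplicative on permutations with disjoint supports.

\begin{theorem}\label{thoma}
Let $|z|<1$.

{\rm(i)} For every $\om\in\Omega$ the limit
\begin{equation}\label{psi}
\psi_{z,\om}(g)=\lim_{J\to\Z}\frac{\chi_\om(P_J^*gP_J)}{\chi_\om(P_J^*P_J)},
\qquad g\in G,
\end{equation}
exists and is the state of an irreducible $z$-spherical representation
$T_{z,\om}$. Every irreducible $z$-spherical representation arises in this way
from exactly one $\om$.

{\rm(ii)} For every $z$-spherical representation there is a unique probability
measure $\mu$ on $\Omega$ such that $\psi=\int\psi_{z,\om}\,\mu(d\om)$. The
representation is the direct integral of the $T_{z,\om}$ with respect to $\mu$.
\end{theorem}

\noindent{\bf Comments.} (i) Formula \eqref{psi} shows that $\psi_{z,\om}$ is
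invariant under $\tau$.

(ii) The points with $\alpha_1=1$ or $\beta_1=1$ give the trivial and the sign
representation, whatever $z$ is. We call these two points \emph{exceptional}.

(iii) The automorphism $g\mapsto\sgn(g)g$ of $\C[G]$ changes $z$ to $-z$ in
$P_J$. Consequently, twisting both actions by the sign turns
$T_{z,(\alpha,\beta)}$ into $T_{-z,(\beta,\alpha)}$.

\medskip

The plan is to remove finitely many sites from $\Z$ and close the gaps. The
removed sites no longer feel the order of $\Z$, so they carry a class function.
In the irreducible case this function is multiplicative (Lemma \ref{mult}) and
determines $\psi$ (Lemma \ref{recover}). A variance computation then gives
existence (Lemma \ref{pure}).

\begin{proof}[Proof of Theorem \ref{thoma}]
Let $(H,\xi)$ be $z$-spherical, let $D\subset\Z$ be finite, and let $I\supset D$
be an interval. The ordered set $\Z\setminus D$ is isomorphic to $\Z$. Hence, as
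$J\to\Z$, the elements $P_{J\setminus D}(P_{J_-}P_{J_+})^{-1}$ converge to an
invertible element $Q_I^D$ of $\ell^1(G_{\Z\setminus D})$. It is the analog of
$Q_I$ for $I\setminus D\subset\Z\setminus D$; for $D=I$ it is a copy of
$S_{\infty,\infty}$. Set
$$
B_D:=\lim_{J\to\Z}P_{J\setminus D}P_J^{-1}=Q_I^DQ_I^{-1},
\qquad \zeta_D:=B_D\xi=Q_I^D\eta_I .
$$
Given a bijection $D\to D'$, choose $I\supset D\cup D'$ and extend the bijection
to an element $u\in G_I$ that increases on $I\setminus D$. Then
$uQ_I^Du^{-1}=Q_I^{D'}$. Since $u$ commutes with $\eta_I$, we get
$u\zeta_Du^{-1}=\zeta_{D'}$. It follows that
\begin{equation}\label{tk}
t_k(g):=\ip{g\zeta_D}{\zeta_D}=\psi(B_D^*gB_D),
\qquad g\in G_D\cong\Sym_k,\quad k=\#D,
\end{equation}
depends neither on $D$ nor on the way its points are numbered. So $t_k$ is a
positive definite class function on $\Sym_k$. It is a continuous affine function
of $\Phi$.

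\begin{lemma}\label{mult}
If $H$ is irreducible, there are unique $\kappa>0$ and $\om\in\Omega$ such that
$t_k=\kappa^k\chi_\om$ on $\Sym_k$ for all $k$.
\end{lemma}

\begin{proof}
Take finite sets $D$ and $D_0$ of sizes $k$ and $l$, and put $D_n=D_0+n$. For
large $n$ write
$$
P_{J\setminus(D\cup D_n)}P_J^{-1}
=\big(P_{J\setminus(D\cup D_n)}P_{J\setminus D}^{-1}\big)
\big(P_{J\setminus D}P_J^{-1}\big).
$$
As $J\to\Z$, the first factor tends to the image of $B_{D_n}$ under the
increasing bijection $\Z\to\Z\setminus D$ that is the identity to the right of
$D$. Since $B_{D_n}=\tau^n(B_{D_0})$, this image differs from $B_{D_n}$ by
$o(1)$ as $n\to+\infty$. Thus $B_{D\cup D_n}=B_{D_n}B_D+o(1)$ in $\ell^1(G)$.
For $g\in G_D$ and $h\in G_{D_0}$ we obtain
$$
t_{k+l}(g\otimes h)
=\ip{\tau^n(B_{D_0}^*hB_{D_0})\,g\zeta_D}{\zeta_D}+o(1).
$$
The value of $\psi$ at $\tau^n(B_{D_0}^*hB_{D_0})$ is $t_l(h)$ for all $n$. By
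\eqref{cluster}, $t_{k+l}(g\otimes h)=t_k(g)t_l(h)$.

Put $\kappa=t_1(e)$, which is positive because $B_{\{0\}}$ is invertible. The
functions $\kappa^{-k}t_k$ are consistent and define a normalized multiplicative
positive definite class function on $G$. Apply Thoma's theorem.
\end{proof}

We call $\om$ the \emph{invariant} of the irreducible pair $(H,\xi)$.

\begin{lemma}\label{recover}
If $(H,\xi)$ is irreducible with invariant $\om$, then the limit \eqref{psi}
exists and equals $\psi(g)$.
\end{lemma}

\begin{proof}
Since $Q_I^I$ commutes with $G_I$, we have $E_I:=P_IB_I=Q_I^IR_I^{-1}$. Both
$(E_I)$ and $(E_I^{-1})$ are therefore boundary families. By \eqref{tk} with
$D=I$ and by \eqref{cluster},
$$
\kappa^{\#I}\chi_\om(P_I^*gP_I)=\psi(E_I^*gE_I)=\psi(g)\psi(E_I^*E_I)+o(1),
\qquad I\to\Z.
$$
Divide by the value at $g=e$, which is $\psi(E_I^*E_I)$ and is bounded away
from zero.
\end{proof}

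Among the normalized positive definite functions on $G\times G$, the spherical
functions of $z$-spherical representations are singled out by the equations
$\|\xi g-\theta(g)\xi\|^2=0$. Each equation says that a positive element of
$\ell^1(G\times G)$ has zero expectation. So these functions form a closed face
of a metrizable compact convex set, and the extreme points of the face
correspond to irreducible representations. By Choquet's theorem, every
$z$-spherical $\Phi$ is a mixture of irreducible ones,
$\Phi=\int\Phi'\,\nu(d\Phi')$. Writing $\kappa',\om'$ for the parameters of
$\Phi'$, we have
\begin{equation}\label{moments}
t_k(g)=\int(\kappa')^k\chi_{\om'}(g)\,\nu(d\Phi'),\qquad g\in\Sym_k .
\end{equation}

\begin{lemma}\label{pure}
If for every $k$ the function $t_k$ is proportional to $\chi_\om|_{\Sym_k}$,
then $H$ is irreducible with invariant $\om$.
\end{lemma}

\begin{proof}
For $g\in\Sym_k$, \eqref{moments} and multiplicativity give
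\begin{multline*}
\int(\kappa')^{2k}\big(\chi_{\om'}(g)-\chi_\om(g)\big)^2\nu(d\Phi')\\
=t_{2k}(g\otimes g)-2\chi_\om(g)t_{2k}(g\otimes e)+\chi_\om(g)^2t_{2k}(e)=0 .
\end{multline*}
Hence $\om'=\om$ almost everywhere. By Lemma \ref{recover}, $\nu$ is a point
mass.
\end{proof}

Now fix $\om$, and let $\eta$ be the central vector of the bimodule with
spherical function $\chi_\om(gh^{-1})$. Put $\xi^J=P_J\eta/\|P_J\eta\|$, and let
$\Phi$ be any limit point, as $J\to\Z$, of the functions
$\ip{g\xi^Jh^{-1}}{\xi^J}$. We have
$$
\|\xi^Jg-\theta(g)\xi^J\|\le\|P_JgP_J^{-1}-\theta(g)\|_1\to0,
$$
so $\Phi$ is $z$-spherical. For $g\in G_D$, along the same subnet,
$$
t_k(g)=\lim\frac{\chi_\om(P_{J\setminus D}^*\,gP_{J\setminus D})}
{\chi_\om(P_J^*P_J)}
=\chi_\om(g)\lim\frac{\chi_\om(P_{J\setminus D}^*P_{J\setminus D})}
{\chi_\om(P_J^*P_J)} .
$$
By Lemma \ref{pure}, $\Phi$ is irreducible with invariant $\om$. Together with
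Lemmas \ref{mult} and \ref{recover}, this proves (i).

The existence of $\mu$ in (ii) is Choquet's decomposition above. For uniqueness,
consider the functions $\kappa(\om)^k\chi_\om(g)$ of $\om$, where $k\ge1$ and
$g\in\Sym_k$. They form a countable family of bounded real Borel functions,
which is closed under products and separates the points of $\Omega$. So their
integrals determine $\mu$, and by \eqref{moments} these integrals are determined
by $\psi$.

Finally, in the direct integral of the $T_{z,\om}$ the operators $\tau^n(g)$
converge weakly to multiplication by $\psi_{z,\om}(g)$, by \eqref{cluster}.
These functions of $\om$ separate points, so $M$ contains all diagonal
operators. Hence the integral of the $z$-central vectors is cyclic. Its state is
$\psi$, and this completes the proof.
\end{proof}

\section{The representations attached to the Mallows measure}

Let $z\ne0$ and $q=|z|^2$. Let $\Sym^\bal$ be the group of balanced permutations
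of $\Z$, that is, bijections $\si$ for which the sets $\{i\le0:\si(i)>0\}$ and
$\{i>0:\si(i)\le0\}$ have the same finite size. For $\si\in\Sym^\bal$ and an
interval $J$, the truncation $\si_J\in G_J$ is the permutation that arranges $J$
in the same relative order as $\si$ does. We need two facts about the random
permutation $\Sigma\in\Sym^\bal$ with the Mallows law $\Q$.

\begin{itemize}
\item The pushforwards of $\Q$ under $\si\mapsto\si s_i$ and
$\si\mapsto s_i\si$ have densities $q^{\sgn(\si(i+1)-\si(i))}$ and
$q^{\sgn(\si^{-1}(i+1)-\si^{-1}(i))}$ with respect to $\Q$
\cite[Theorem 3.3]{GO2}.
\item $\Sigma_J$ has the finite Mallows law, and $\Sigma_J\to\Sigma$ pointwise,
almost surely, as $J$ increases to $\Z$ \cite[Section 7.2]{GO2}.
\end{itemize}

For $\si'\in G\si G$, define the relative number of inversions by the finite sum
$$
c(\si',\si)=\sum_{i<j}
\big(\mathbf 1(\si'(i)>\si'(j))-\mathbf 1(\si(i)>\si(j))\big).
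$$
It is an additive cocycle, and the two densities above are $q^{c(\si s_i,\si)}$
and $q^{c(s_i\si,\si)}$. Therefore the formula
$$
(gfh)(\si)=z^{c(g^{-1}\si h^{-1},\,\si)}f(g^{-1}\si h^{-1})
$$
defines a unitary representation $T_z$ of $G\times G$ in $L^2(\Sym^\bal,\Q)$.
For $z=\sqrt q$ it is the Koopman representation.

\begin{theorem}\label{mallows}
The representation $T_z$ is irreducible. With $\xi$ the constant function $1$,
it is isomorphic to $T_{z,0}$, where $0\in\Omega$ is the point $\alpha=\beta=0$.
\end{theorem}

\begin{proof}
Fix $g,h\in G$. Factoring them into elementary transpositions, we see that
$c(g^{-1}\si h^{-1},\si)$ is bounded and is locally constant in $\si$ for the
topology of pointwise convergence. By bounded convergence,
$$
\ip{g1h}{1}=\lim_{J\to\Z}\mathbb E\,z^{c(g^{-1}\Sigma_Jh^{-1},\,\Sigma_J)}
=\lim_{J\to\Z}\frac{\ip{gP_Jh}{P_J}_{\ell^2(G)}}{\|P_J\|^2_{\ell^2(G)}} .
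$$
Since $\chi_0$ is the delta function at $e$, the last expression is the one by
which $T_{z,0}$ was constructed. So $1$ generates a copy of $T_{z,0}$.

It remains to check that $1$ is cyclic. For $h\in G_J$, the function $1h$
depends only on $\si_J$. Its value is the coefficient of $\si_J$ in $P_Jh$,
divided by $z^{\inv(\si_J)}$. As $P_J$ is invertible, these functions span all
functions of $\si_J$. The latter spaces increase with $J$, and their union is
dense because the truncations determine $\si$.
\end{proof}

\section{The type of the factors}\label{sectype}

\begin{theorem}\label{type}
Let $0<|z|<1$, and let $\om$ be nonexceptional. Then in $T_{z,\om}$ the algebra
$M$ is the injective factor of type $\mathrm{III}_1$.
\end{theorem}

By Theorems \ref{comm} and \ref{mallows}, and since $M'$ is anti-isomorphic to
$M$, this has the following consequence.

\begin{corollary}
The left and right shifts in $L^2(\Sym^\bal,\Q)$ generate two injective factors
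of type $\mathrm{III}_1$, each of which is the commutant of the other.
\end{corollary}

The algebra $M$ is a factor, and it is injective because $G$ is locally finite.
The injective $\mathrm{III}_1$ factor with separable predual is unique
\cite{Haag}, so only the type is in question. Let $\Delta$ be the modular
operator of $(M,\xi)$. We show that if the type is not $\mathrm{III}_1$, then
the spectrum of $\Delta$ lies in a geometric progression (Lemma \ref{connes}).
To exclude this, we pass to vectors that describe one particle in a long empty
interval. Such a particle has continuous spectrum (Lemma \ref{particle}), and
the main point is that the ends of the interval do not interfere with it (Lemma
\ref{invariant}).

\subsection{One particle}

Let $\pi$ be the permutation representation of $G$ in $\ell^2(\Z)$. It is
irreducible. Put $\widehat P_J=P_J/[\#J]_z!$, so that $\widehat P_J$ acts as $1$
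in the trivial representation.

\begin{lemma}\label{particle}
{\rm(i)} For fixed $m$, the norms of $\widehat P_J^{\pm1}$ in the permutation
representation of $G_J$ on $m$-tuples of distinct points of $J$ are bounded
uniformly in $J$.

{\rm(ii)} The operators $\pi(\widehat P_J)$ converge strongly to the invertible
convolution operator $\sP$ with symbol
\begin{equation}\label{symbol}
p_z(x)=\frac{(z;z)_\infty^2}{(zx;z)_\infty\,(z/x;z)_\infty},\qquad |x|=1,
\end{equation}
and $\pi(\theta(g))=\sP\pi(g)\sP^{-1}$.

{\rm(iii)} If $z\neq0$, then $\sP\sP^*$ has no eigenvectors.
\end{lemma}

\begin{proof}
(i) Let $\delta$ be a basis vector and $D$ the set of entries of its tuple.
Cutting $J$ on both sides of every point of $D$ gives $P_J=XP'=P'X^t$. Here $P'$
is the product of the elements $P_L$ over the components $L$ of $J\setminus D$,
and $\|X^{\pm1}\|_1\le C^{2m}$ by Lemma \ref{shuffle}. The element $P'$
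multiplies $\delta$ by $\prod_L[\#L]_z!$. The ratio of this number to
$[\#J]_z!$ is bounded away from $0$ and $\infty$ in terms of $m$ and $r$. Hence
the columns of the matrices $\widehat P_J^{\pm1}$ have bounded $\ell^1$-norms.
These matrices are symmetric, so the Schur test applies.

(ii) For $D=\{j\}$ the same factorization gives
$$
\pi(\widehat P_J)\delta_j\to(1-z)(z;z)_\infty\,\pi(R_{\{j\}})\delta_j .
$$
By (i) we get strong convergence to a convolution operator $\sP$, whose symbol
is holomorphic in $z$. When $z$ is a number $q\in(0,1)$, the kernel of $\sP$ is
the law of $\Sigma(0)$ for the Mallows permutation with that parameter $q$. By
\cite[Theorem 5.1]{GO2}, the symbol is then
$$
(1-q)(q;q)_\infty\sum_{a,b\ge0}\frac{q^{ab+a+b}x^{a-b}}{(q;q)_a(q;q)_b}
=\frac{(1-q)(q;q)_\infty}{(q/x;q)_\infty}
\sum_{a\ge0}\frac{(q/x;q)_a}{(q;q)_a}(qx)^a .
$$
Here we summed over $b$ by Euler's identity. By the $q$-binomial theorem the
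last sum is $(q^2;q)_\infty/(qx;q)_\infty$. This proves \eqref{symbol} for
$z\in(0,1)$, hence for all $z$. The symbol does not vanish, so $\sP$ is
invertible. The last assertion is the limit of
$(P_JgP_J^{-1})\widehat P_J=\widehat P_Jg$.

(iii) We have
\begin{equation}\label{log}
\log p_z(x)=\mathrm{const}+\sum_{k\ge1}\frac{z^k}{k(1-z^k)}(x^k+x^{-k}).
\end{equation}
If $|p_z|$ were constant, then $\operatorname{Re}z^k=|z|^{2k}$ for all $k$. But
$\operatorname{Re}z=r^2$ implies $\operatorname{Re}z^2=2r^4-r^2\neq r^4$. So
$|p_z|^2$ is a nonconstant real-analytic function on the circle, and its level
sets are finite.
\end{proof}

By \eqref{tk} and Lemma \ref{mult}, every irreducible constituent of
$\chi_\om|_{\Sym_n}$ occurs in the left action of $G_I$ on $H$, where $\#I=n$.
The coefficient of the irreducible character $\chi^\la$ in $\chi_\om|_{\Sym_n}$
is the specialized Schur function $s_\la(\om)$, see \cite{BO}. The branching
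rule gives $s_{(n-1,1)}(\om)\ge\alpha_1^{n-1}(1-\alpha_1)$. For $\om=0$, all
$\la$ occur. The remaining nonexceptional case, $\alpha_1=0<\beta_1<1$, reduces
to the first by the sign twist, which does not change $M$. We may therefore
assume:
\begin{equation}\label{standard}
\text{the representation $(n-1,1)$ of $G_I$ occurs in $H$ whenever $n=\#I\ge2$.}
\end{equation}

\subsection{The modular operator}

The next lemma is an argument of St{\o}rmer \cite{Sto} and Araki \cite{Ar72}.

\begin{lemma}\label{connes}
If $M$ is not of type $\mathrm{III}_1$, then the spectrum of $\Delta$ is
contained in $\la^\Z\cup\{0\}$ for some $\la\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the modular group of $\psi$. By \cite{Con}, the intersection
$\Gamma$ of the spectra of the actions $\gamma|_{eMe}$, over the nonzero
$\gamma$-fixed projections $e$, is a closed subgroup of $\mathbb R$. It is all
of $\mathbb R$ exactly in type $\mathrm{III}_1$. The spectrum of $\gamma$ is
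that of $\log\Delta$. So it suffices to show that the spectrum of
$\gamma|_{eMe}$ does not depend on $e$.

Since $\tau$ preserves $\psi$, it extends to $M$ and commutes with $\gamma$.
Thus the $\gamma$-spectrum of $e\tau^n(x)e$ is contained in that of $x\in M$,
and it is enough to prove that
$$
\|e\tau^n(x)e\xi\|^2\to\psi(e)\psi(x^*x),\qquad n\to\infty .
$$
There is a projection $e'\in M'$ with $e'\xi=e\xi$, and the left-hand side is
$\ip{ee'\tau^n(x)\xi}{\tau^n(x)\xi}$. This is continuous in $x\xi$, uniformly in
$n$, so we may take $x\in\C[G]$. Then $\tau^n(x)\xi=\xi\,\tau^n(\theta'(x))$.
Hence replacing $e$ by $b\in\C[G]$ changes the expression by at most
$\|(e-b)\xi\|\,\|\theta'(x)\|_1\|x\xi\|$. After the replacement it tends to
$\psi(x^*x)\ip{be'\xi}{\xi}$, by \eqref{cluster}. Now let $b\xi\to e\xi$.
\end{proof}

\begin{lemma}\label{factor}
For every interval $I$ we have $\Delta=Q_I\Lambda_IQ_I^*$, where $\Lambda_I$ is
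a nonsingular positive self-adjoint operator commuting with the left action of
$G_I$. Consequently, every eigenvector $u$ of $\Delta$ satisfies
\begin{equation}\label{eigen}
\ip{\theta(g)u}{u}=\ip{\theta(g^{-1})^*u}{u},\qquad g\in G .
\end{equation}
\end{lemma}

\begin{proof}
The quadratic form of $\Delta$ has core $M\xi$ and takes the value
$\|x^*\xi\|^2$ at $x\xi$. So the form of $\Lambda_I:=Q_I^{-1}\Delta Q_I^{-*}$
has the same core and takes the value $\|x^*\eta_I\|^2$ at $x\xi$. For
$g\in G_I$ we have
$$
\|(gx)^*\eta_I\|=\|x^*\eta_Ig^{-1}\|=\|x^*\eta_I\|.
$$
Thus $g$ preserves the form and commutes with $\Lambda_I$. By \eqref{theta},
this means that $\Delta\,\theta(g^{-1})^*=\theta(g)\Delta$, whence
\eqref{eigen}.
\end{proof}

\subsection{Passage to a long empty interval}

Let $I_n=[-n,n]$. Write $G_n$ for $G_{I_n}$, and $G_n^0$ for the stabilizer of
$0$ in $G_n$. From now on only the left action is used. By \eqref{standard},
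there are nonzero $G_n^0$-fixed vectors orthogonal to all $G_n$-fixed vectors.
The space of such vectors reduces $\Lambda_{I_n}$. Choose in it a unit vector
$v_n$ whose spectral support for $\Lambda_{I_n}$ lies in some interval
$[c_n,2c_n]$, $c_n>0$. Since $\sum_{j\in I_n}(0,j)v_n=0$, we have
\begin{equation}\label{vn}
\ip{gv_n}{v_n}=\begin{cases}1,&g(0)=0,\\-1/(2n),&g(0)\neq0,\end{cases}
\qquad g\in G_n .
\end{equation}
Put
$$
L_n=c_n^{-1}\Lambda_{I_n},\quad \rho_n=\widehat P_{I_n}\widehat P_{I_n}^*,\quad
Y_n=\rho_nL_n,\quad \Delta_n=R_{I_n}Y_nR_{I_n}^* .
$$
By Lemma \ref{factor}, $\Delta_n$ is a positive scalar multiple of $\Delta$.

Let $\widetilde H$ be the ultrapower of $H$ along a free ultrafilter on the
positive integers. The group $G$ acts in $\widetilde H$, and so does every
bounded sequence of operators. Let $\V_m\subset\widetilde H$ consist of the
classes of bounded sequences $(u_n)$ with $u_n$ fixed by $G^0_{n-m}$ for $n>m$.
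Let $\K$ be the closed span of all the spaces $g\V_m$, $g\in G$, $m\ge0$.

For $u\in\V_m$, the function $\ip{gu}{u}$ depends only on whether $g(0)=0$. It
is therefore a nonnegative combination of $1$ and
$\ip{\pi(g)\delta_0}{\delta_0}$. It follows that, as a $G$-module,
$$
\K=\K_0\oplus\big(\ell^2(\Z)\otimes\K_1\big),
$$
where $G$ acts trivially in $\K_0$ and $\K_1$. By \eqref{vn}, the vector
$v=(v_n)\in\V_0$ is orthogonal to $\K_0$.

\begin{lemma}\label{invariant}
The sequence $(\Delta_n+1)^{-1}$ preserves $\K$.
\end{lemma}

\begin{proof}
{\it Step 1.} A boundary family $(x_{I_n})$ commutes with $G$ in $\widetilde H$.
Up to an arbitrarily small error, it maps $\V_m$ into some $\V_{m'}$. So it
preserves $\K$.

A bounded sequence of operators whose $n$th term commutes with $G_n$ also
preserves $\K$, for it commutes with $G$ and preserves each $\V_m$. This applies
to bounded functions of $L_n$. It also applies to the central projection
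$e_{n,m}\in\C[G_n]$ onto the irreducible representations that have a nonzero
$G^0_{n-m}$-fixed vector. These representations occur in the permutation
representation on $(2m+1)$-tuples. By Lemma \ref{particle}(i), there are
constants $C_m$ such that
\begin{equation}\label{rho}
C_m^{-1}\le\rho_n\le C_m\quad\text{on the range of }e_{n,m}.
\end{equation}
The projections $e_m=(e_{n,m})_n$ increase with $m$, and $\bigcup_me_m\K$ is
dense in $\K$.

{\it Step 2.} The bounded sequence $\widehat P_{I_n}e_{n,m}$ preserves $\K$.
Indeed, let $u\in\V_l$, $g\in G$ and $j=g(0)$. For large $n$, the vector $gu_n$
is fixed by all permutations of $I_{n-l}\setminus\{j\}$. Cut off, one at a time,
the $l$ outermost points at each end of $I_n$, and then cut on both sides of
$j$. This gives
$$
\widehat P_{I_n}gu_n=b_nX_nR_{\{j\},I_{n-l}}\,gu_n ,
$$
where $(b_n)$ is a bounded sequence of scalars and $(X_n)$ is a boundary family.
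Since $R_{\{j\},I_{n-l}}\to R_{\{j\}}$ in $\ell^1(G)$, the right-hand side
represents a vector of $\K$. Applying $e_m$ proves the claim. The same argument
with $\bar z$ treats $\widehat P_{I_n}^*$. So $\rho_ne_{n,m}$ preserves $\K$.

{\it Step 3.} Let $A>0$. On the range of $e_{n,m}$,
$$
(Y_n+A)^{-1}=\sum_{k\ge0}
\big[(C_m-\rho_n)L_n(C_mL_n+A)^{-1}\big]^k(C_mL_n+A)^{-1}.
$$
By \eqref{rho}, the operator in brackets has norm at most $1-C_m^{-2}$, so the
series converges uniformly in $n$. By Steps 1 and 2, $(Y_n+A)^{-1}$ maps each
$e_m\K$ into $\K$. Hence it preserves $\K$.

{\it Step 4.} Put $W_n=R_{I_n}^{-1}R_{I_n}^{-*}$. This is a boundary family,
and $A^{-1}\le W_n\le A$ for some constant $A$. We have
\begin{gather*}
(\Delta_n+1)^{-1}=R_{I_n}^{-*}(Y_n+W_n)^{-1}R_{I_n}^{-1},\\
(Y_n+W_n)^{-1}=\sum_{k\ge0}\big[(Y_n+A)^{-1}(A-W_n)\big]^k(Y_n+A)^{-1}.
\end{gather*}
The operator in brackets has norm at most $1-A^{-2}$, so Steps 1 and 3 finish
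the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
Suppose the type is not $\mathrm{III}_1$. By Lemma \ref{connes},
$$
\Delta_n=\sum_{k\in\Z}a_n\la^kE_{n,k},\qquad \la<a_n\le1,
$$
where the $E_{n,k}$ are orthogonal projections with sum $1$. The numbers $a_n$
converge along the ultrafilter, and the points of a geometric progression are
isolated. Hence the projection $E_k=(E_{n,k})_n$ is a continuous function of the
self-adjoint operator $((\Delta_n+1)^{-1})_n$. By Lemma \ref{invariant}, it
preserves $\K$.

We claim that $E_k\K\subset\K_0$. A vector $u\in E_k\K$ is represented by
eigenvectors of $\Delta$, so it satisfies \eqref{eigen}. Let $\varrho$ be the
positive trace class operator in $\ell^2(\Z)$ obtained by taking the component
of $u$ in $\ell^2(\Z)\otimes\K_1$ and tracing out $\K_1$. The elements
$\theta(g)$ act as $1$ in $\K_0$. By Lemma \ref{particle}(ii), equation
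\eqref{eigen} therefore reads
$$
\Tr\big(\varrho\,\sP\pi(g)\sP^{-1}\big)
=\Tr\big(\varrho\,\sP^{-*}\pi(g)\sP^*\big),\qquad g\in G .
$$
As $\pi$ is irreducible, $\sP^{-1}\varrho\sP=\sP^*\varrho\sP^{-*}$. That is,
$\varrho$ commutes with $\sP\sP^*$. A nonzero eigenvalue of $\varrho$ would give
a finite-dimensional invariant subspace for $\sP\sP^*$, contrary to Lemma
\ref{particle}(iii). So $\varrho=0$, as claimed.

Now put $v_n'=R_{I_n}^{-*}v_n$ and $v_n''=R_{I_n}v_n$. The classes $v'$ and
$v''$ lie in $\K$, and $\ip{v'}{v''}=1$. Moreover $v''\perp\K_0$, because
$(R_{I_n})$ commutes with $G$. By \eqref{rho} with $m=0$ and the choice of
$v_n$,
$$
\ip{\Delta_nv_n'}{v_n'}=\ip{Y_nv_n}{v_n}\le2C_0,\qquad
\ip{\Delta_n^{-1}v_n''}{v_n''}=\ip{Y_n^{-1}v_n}{v_n}\le C_0 .
$$
By the first bound, the terms with $k<-K$ contribute $O(\la^{K/2})$ to
$\sum_k\ip{E_{n,k}v_n'}{v_n''}=1$, uniformly in $n$. By the second, so do the
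terms with $k>K$. Consequently $\sum_k\ip{E_kv'}{v''}=1$. But every term of this
sum vanishes, since $E_kv'\in\K_0$. This contradiction proves the theorem.
\end{proof}

\section{Complements}

\subsection{Inequivalence}

Theorem \ref{thoma} classifies pairs $(H,\xi)$ for a fixed $z$. In fact the
representation alone remembers both parameters, including the phase of $z$.

\begin{theorem}\label{ineq}
The representations $T_{z,\om}$ of $G\times G$, with $|z|<1$ and $\om$
nonexceptional, are pairwise inequivalent. In particular, so are the
representations $T_z$, $0<|z|<1$.
\end{theorem}

\begin{proof}
In $T_{z,\om}$, every weak limit point of the operators $(\tau^ng,\tau^nh)$, as
$n\to\infty$, commutes with $G\times G$ and so is a scalar. By the shift
invariance of $\Phi$, this scalar is $\Phi(g,h)$. Hence equivalent
representations $T_{z,\om}$ and $T_{z',\om'}$ have the same spherical function,
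and we may assume that one vector $\xi$ is both $z$-central and $z'$-central.
After twisting both by the sign if necessary, \eqref{standard} holds.

Since $\xi$ separates $M$, the element $x=\theta_z(g)-\theta_{z'}(g)$ acts by
zero on the left. By \eqref{vn}, the matrix coefficients of $\pi$ are limits of
matrix coefficients of $H$, so $\pi(x)=0$. By Lemma \ref{particle}(ii) and the
irreducibility of $\pi$, the symbols $p_z$ and $p_{z'}$ are proportional.
Comparing the terms with $k=1$ in \eqref{log} gives $z=z'$. Then $\om=\om'$ by
Theorem \ref{thoma}.
\end{proof}

\subsection{Comparison with the Ewens measures}

The generalized regular representations of \cite{KOV} deform the two-sided
regular representation within the class of spherical and admissible
representations, and in doing so they break it into pieces. The Mallows measures
deform the same representation, $T_{0,0}$, in another direction. It stays
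irreducible but loses its spherical vector: by Theorem \ref{ineq}, for $z\ne0$
no $T_{z,\om}$ with nonexceptional $\om$ has a nonzero vector fixed by the
diagonal subgroup. What is deformed is the notion of a character, and Theorem
\ref{thoma} says that the Thoma simplex is stable under this deformation.

\end{document}
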